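\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\title{Inequalities for line arrangements over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a plane vector field of degree $d$ over $\F_q(T)$ or $\F_q((T))$ with finitely many invariant lines has at most $(q+1)d+1$ rational ones, and that this bound is sharp.  We deduce a sharp analogue of Hirzebruch's inequality over these fields and, for $q\ge 3$, determine the constant in the weak Dirac theorem up to a factor $1+q^{-3}$.
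\end{abstract}

\maketitle

\section{Introduction}
Let $\kk$ be a field and $S=\kk[x_0,x_1,x_2]$.  A \textit{vector field of degree} $d$ is a derivation $\theta=\sum\theta_i\partial_{x_i}$ whose coefficients are forms of degree $d$.  A line $V(\alpha)\subset\PP^2$ is \textit{invariant} for $\theta$ if $\alpha$ divides $\theta(\alpha)$.  An \textit{arrangement} is a set $\A$ of $N\ge 2$ lines defined over $\kk$; it is a \textit{pencil} if the lines are concurrent.  For $k\ge 2$, let $t_k$ be the number of points lying on exactly $k$ lines of $\A$.  Over the complex numbers these objects obey three well-known inequalities.
\begin{enumerate}
\item A vector field of degree $d$ with finitely many invariant lines has at most $3d$ of them.  See Art\'es--Gr\"unbaum--Llibre~\cite{AGL} and Pereira~\cite{Pereira}.
\item Hirzebruch~\cite{Hirzebruch} showed that $t_2+t_3\ge N+\sum_{k\ge 5}(k-4)t_k$ if $t_N=t_{N-1}=0$.  Langer~\cite{LangerOrbifold} showed that $\sum kt_k\ge N^2/3+N$ if no point lies on more than $2N/3$ lines.
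\item If $\A$ is not a pencil, then one of its lines contains at least $N/3+1$ intersection points.  This is Han's form of the \textit{weak Dirac theorem}~\cite{Han}.
\end{enumerate}
The survey~\cite{Pokora} describes the uses of (2) and (3) in combinatorics.

All three statements fail in characteristic $p$, because of finite projective planes, and it is natural to ask what replaces them.  Over $\overline{\F}_p$ the Chern slopes of arrangements reach the purely combinatorial bound~\cite{EFU}, so some hypothesis is needed.  Langer's logarithmic Bogomolov--Miyaoka--Yau inequality~\cite{LangerCharP} assumes a lifting modulo $p^2$.  The incidence theorems of Lewko~\cite{Lewko} and Miao--Xie~\cite{MiaoXie} carry an error term which has the order of the trivial bound when $p$ is fixed.  A natural setting for fixed $p$ is a field admitting a valuation with finite residue field, such as $\F_q(T)$ or $\F_q((T))$.  For these fields Bays--Martin~\cite{BaysMartin} and Tartarotti~\cite{Tartarotti} proved incidence bounds with a power saving.  By Beck's argument~\cite{Beck}, Tartarotti's bound gives a version of (3) with an unspecified constant.  To our knowledge, no explicit analogue of (1), (2) or (3) was known over these fields.

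In this note we find sharp analogues of (1) and (2), and a nearly sharp analogue of (3).  Whenever we say that a vector field has finitely many invariant lines, we count lines over the algebraic closure $\overline{\kk}$.

\begin{thm}\label{thm:main}
Suppose $\kk$ admits a valuation whose residue field has $q$ elements.
\begin{enumerate}
\item A vector field of degree $d$ with finitely many invariant lines has at most $(q+1)d+1$ invariant lines defined over $\kk$.
\item If $\A$ is an arrangement of $N$ lines over $\kk$ and no point lies on more than $(qN+1)/(q+1)$ of them, then
\[
\sum_{k\ge 2}(k-1)\bigl((q+1)^2-qk\bigr)t_k\ \ge\ (q^2+q+1)(N-1).
\]
\item If $q\ge 3$ and $\A$ is an arrangement of $N$ lines over $\kk$ which is not a pencil, then some line of $\A$ contains more than
\[
\frac{N-1}{q+1+q^{-2}}+1
\]
intersection points.
\end{enumerate}
If $\kk$ is infinite and contains $\F_q$, then for every $a\ge 1$ equality is attained in \textup{(1)} with $d=q^a$ and in \textup{(2)} with $N=(q+1)q^a+1$.  For such fields, the number $q+1+q^{-2}$ in \textup{(3)} cannot be replaced by a number less than $q+1$.
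\end{thm}

\begin{remark}
The coefficient of $t_k$ in (2) is positive only for $k\le q+2$.  So, as in Hirzebruch's inequality, points of high multiplicity must be offset by points of low multiplicity.  The coefficient is a concave function of $k$, so (2) also shows that the average multiplicity of an intersection point is less than $q+2+1/q$.
\end{remark}

Over $\mathbb{C}$, the bound $3d$ holds because every invariant line lies in the inflection curve of $\theta$, which has degree $3d$.  In characteristic $p$ the equation of this curve can vanish identically.  We show that $\theta$ is then given by an inseparable self-map of the plane, and we use the derivative of this map normal to an invariant line in place of the inflection curve.  We pass from vector fields to arbitrary arrangements by comparing two descriptions of the second Chern class of the logarithmic bundle: a local one, as a sum over intersection points, and a global one, in terms of degrees of derivations.

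Section~\ref{sec:notation} fixes notation and makes this comparison.  The proof of Theorem~\ref{thm:main}.(1) occupies the next three sections.  Proposition~\ref{prop:inseparable} produces the inseparable map, Lemma~\ref{lem:roots} is the only place where the valuation is used, and Proposition~\ref{prop:budget} controls the multiplicities along one well-chosen line.  Parts (2) and (3) are derived in Section~\ref{sec:inequalities}.  In Section~\ref{sec:other} we remove the valuation, at the cost of raising the constant by one, and conjecture the exact form of (3).

\subsection{Examples}
The first example proves the sharpness assertions of Theorem~\ref{thm:main}.

\begin{exm}\label{ex:net}
Suppose $\kk$ is infinite and contains $\F_q$.  Choose an $\F_q$-subspace $W\subset\kk$ with $d=q^a$ elements, where $a\ge 1$.  The polynomial $f(z)=\prod_{c\in W}(z-c)$ is $\F_q$-linear.  Put
\[
\theta=x_0^df(x_1/x_0)\,\partial_{x_1}+x_0^df(x_2/x_0)\,\partial_{x_2}.
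\]
The line $x_1=cx_0$ is invariant only if $f(c)=0$.  The line $x_2=\lambda x_1+cx_0$ is invariant only if $f(\lambda z+c)=\lambda f(z)$, which forces $\lambda^d=\lambda$ and $f(c)=0$.  So $\theta$ has finitely many invariant lines.  Among them are $x_0=0$ and the lines
\[
\lambda x_1+\mu x_2=cx_0,\qquad (\lambda:\mu)\in\PP^1(\F_q),\quad c\in W.
\]
These form an arrangement of $N=(q+1)d+1$ lines, so equality holds in (1).

The intersection points are the $d^2$ points of $W^2$, each on $q+1$ lines, and $q+1$ points at infinity, each on $d+1$ lines.  The left hand side in (2) is
\[
q(q+1)d^2+(q+1)d(q^2+q+1-qd)=(q^2+q+1)(N-1),
\]
so equality holds in (2).  Finally, no line contains more than $d+1=\frac{N-1}{q+1}+1$ intersection points.
\end{exm}

\begin{exm}
The hypothesis in (2) cannot be relaxed.  Take the line joining two points $P$ and $P'$, together with $m-1$ further lines through $P$ and $N-m$ further lines through $P'$.  The left hand side in (2) minus the right hand side is
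\[
(q+1)^2(m-1)(N-m)-q(N-1)^2.
\]
This is negative as soon as $m>(qN+1)/(q+1)$.
\end{exm}

\begin{exm}
It is essential in (1) to count only lines defined over $\kk$.  Let $\kk=\F_q(T)$, $d=q^a$, and $\theta=\sum x_i^d\partial_{x_i}$.  The invariant lines are the $d^2+d+1$ lines defined over $\F_d$, and only $q^2+q+1$ of them are defined over $\kk$.
\end{exm}

\section{Notation and preliminaries}\label{sec:notation}
We identify a vector field $\theta$ with the column vector $(\theta_0,\theta_1,\theta_2)$.  The Euler field is then $x=(x_0,x_1,x_2)$, and a point $P\in\PP^2(\kk)$ gives a constant vector field, also written $P$.  For a linear form $\alpha$, the derivative $\theta(\alpha)$ is the value $\alpha(\theta)$ of $\alpha$ on the vector $\theta$.

Let $\A$ be an arrangement of $N$ lines $H=V(\alpha_H)$, and put $n=N-1$.  We write $k_P$ for the number of lines through an intersection point $P$, $m$ for the largest of the $k_P$, and $\nu_H$ for the number of intersection points on $H$.  Counting lines and pairs of lines gives
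\begin{equation}\label{eq:count}
\sum_{P\in H}(k_P-1)=n\quad\text{for each }H\in\A,\qquad\qquad \sum_k k(k-1)t_k=Nn.
\end{equation}
The module of \textit{logarithmic derivations} of $\A$ is
\[
D(\A)=\{\theta\in S^3: \alpha_H\text{ divides }\alpha_H(\theta)\text{ for all }H\in\A\}.
\]
Let $r=r(\A)$ be the least degree of a homogeneous element of $D(\A)$ which does not lie in $Sx$.  If $k_P=m$, then $\bigl(\prod_{H\not\ni P}\alpha_H\bigr)P\in D(\A)$.  Hence $r\le N-m$, as observed in~\cite{Dimca}.

We call $\theta$ \textit{primitive} if the components of the cross product $x\times\theta$ have greatest common divisor $1$.

\begin{lem}\label{lem:primitive}
Suppose $\theta\notin Sx$ is a vector field.  Then $\theta\equiv C\theta'$ modulo $Sx$, where $C$ is a form and $\theta'$ is a primitive vector field.  If $V(\alpha)$ is invariant for $\theta$ and $\alpha$ does not divide $C$, then $V(\alpha)$ is invariant for $\theta'$.
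\end{lem}
\begin{proof}
Let $C$ be the greatest common divisor of the components of $x\times\theta$.  The vector $(x\times\theta)/C$ is a syzygy of $x_0,x_1,x_2$, so it equals $x\times\theta'$ for some $\theta'$ by exactness of the Koszul complex.  Then $x\times(\theta-C\theta')=0$, so $\theta-C\theta'\in Sx$.  The last assertion follows from $\alpha(\theta)\equiv C\alpha(\theta')$ modulo $\alpha$.
\end{proof}

Now define
\[
b=\sum_k(k-1)t_k-n.
\]
The equality of $b$ with a second Chern class is a case of the local-global formulas in~\cite{MustataSchenck,ATW}, and the two estimates in the next proof go back to du Plessis--Wall~\cite{duPlessisWall} and Schwarzenberger~\cite{Schwarzenberger}.  We include the argument because we need it in every characteristic.

\begin{prop}\label{prop:chern}
Let $\A$ be an arrangement over any field, and put $\rho=\min\{r,\lfloor n/2\rfloor\}$.  Then $b\ge\rho(n-\rho)$.
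\end{prop}
\begin{proof}
Fix $H_0\in\A$.  Then $D(\A)=Sx\oplus D_0$, where $D_0=\{\theta\in D(\A):\alpha_{H_0}(\theta)=0\}$, and $r$ is the least degree of a non-zero element of $D_0$.  The module $D(\A)$ is isomorphic to the kernel of a map $S^{3+N}\to S^N$, so $D_0$ is reflexive.  Its sheaf $\E$ is therefore a vector bundle of rank two on $\PP^2$, with $H^0(\E(d))=(D_0)_d$.  There is an exact sequence
\[
0\to\OO(-1)\oplus\E\to\OO^3\to\bigoplus_{H\in\A}\OO_H\to\mathcal{T}\to 0,
\]
where $\mathcal{T}$ is supported at the intersection points.

At a point $P$ with $k_P=k$, the length of $\mathcal{T}$ is that of the cokernel of $R^2\to\bigoplus_{H\ni P}R/(\alpha_H)$, where $R$ is a polynomial ring in two variables.  The kernel of this map is free with generators of degrees $1$ and $k-1$, by Saito's criterion~\cite[Chapter~4]{OrlikTerao}.  So the cokernel has dimension $\max\{k-2-i,0\}$ in degree $i$, and length $\binom{k-1}{2}$.  By~\eqref{eq:count} we have $\sum\binom{k-1}{2}t_k=\binom n2-b$.  Hence
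\[
\chi(\E(d))=(d+1)(d+2-n)+\binom n2-b.
\]
By Riemann--Roch, $c_1(\E)=-n$ and $c_2(\E)=b$.

A non-zero section of $\E(r)$ vanishes on no curve, by minimality of $r$.  Thus $0\le c_2(\E(r))=b-r(n-r)$, which settles the case $r\le\lfloor n/2\rfloor$.

Otherwise put $d=\lfloor n/2\rfloor-1$, so that $h^0(\E(d))=0$.  Since $\E^\vee\cong\E(n)$ and $n-3-d\le d$, Serre duality gives $h^2(\E(d))=h^0(\E(n-3-d))=0$.  Therefore $\chi(\E(d))\le 0$, which simplifies to $b\ge\lfloor n/2\rfloor\lceil n/2\rceil$.
\end{proof}

\section{Vector fields with many invariant lines}\label{sec:inseparable}
In this section we describe the vector fields which violate the bound $3d$.  The first paragraph of the proof is the classical argument with the inflection (or extactic) curve~\cite{AGL,Pereira}.  The appearance of $p$th powers parallels Sz\H{o}nyi's analysis of small blocking sets~\cite{Szonyi}.

\begin{prop}\label{prop:inseparable}
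Suppose $\theta$ is a primitive vector field of degree $d\ge 1$ with more than $3d$ invariant lines.  Then $\kk$ has characteristic $p>0$, and $\theta$ is congruent modulo $Sx$ to a vector field with coefficients in $\kk[x_0^p,x_1^p,x_2^p]$.
\end{prop}
\begin{proof}
Let $M=(\partial_j\theta_i)$ be the Jacobian matrix of $\theta$, where $\partial_j=\partial_{x_j}$.  If $\alpha(\theta)=\alpha a$, then $\alpha(M\theta)=\theta(\alpha a)=\alpha(a^2+\theta(a))$.  So the equation of every invariant line divides $\det(x,\theta,M\theta)$.  This determinant has degree $3d$, hence it is zero.

Take new variables $y=(y_0,y_1,y_2)$, let $L$ be the fraction field of $S$, and consider
\[
\Psi_1=\det(x,y,\theta),\qquad\Psi_2=\det(x,y,My)
\]
as elements of $S[y]$.  The zero set of $\Psi_1$ in $L^3$ is the span of $x$ and $\theta$.  For $y=\lambda x+\mu\theta$, Euler's identity $Mx=d\theta$ gives $\Psi_2=\mu^2\det(x,\theta,M\theta)=0$.  Thus $\Psi_1$ divides $\Psi_2$ in $L[y]$.  Since $\theta$ is primitive, Gauss's lemma shows that $\Psi_1$ divides $\Psi_2$ in $S[y]$.  But the coefficients of $\Psi_1$ have degree $d+1$, while those of $\Psi_2$ have degree $d$.  Hence $\Psi_2=0$.

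Replacing $y$ by $y+x$ in the identity $\Psi_2=0$ shows that $Mx\in Lx$.  So $M$ acts on $L^3/Lx$, and the same identity says that every non-zero vector of this quotient is an eigenvector.  Therefore $M$ acts on it by a scalar $c$.  In other words, there are $\varphi_0,\varphi_1,\varphi_2\in L$ with
\[
\partial_j\theta_i=c\,\delta_{ij}+x_i\varphi_j.
\]
Since $x_i\varphi_j\in S$ for both indices $i\ne j$, each $\varphi_j$ lies in $S$.  So $c$ is a form of degree $d-1$.

Now let $\{i,j,k\}=\{0,1,2\}$.  The equality $\partial_k\partial_j\theta_i=\partial_j\partial_k\theta_i$ gives $\partial_k\varphi_j=\partial_j\varphi_k$.  The equality $\partial_k\partial_j\theta_j=\partial_j\partial_k\theta_j$ gives $\partial_kc+x_j\partial_k\varphi_j=\varphi_k+x_j\partial_j\varphi_k$.  Hence $\varphi_k=\partial_kc$, which says that $\theta-cx$ has zero Jacobian matrix.  As $\theta-cx$ is non-zero of positive degree, the proposition follows.
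\end{proof}

\section{Rational roots of \texorpdfstring{$Q$}{Q}-forms}\label{sec:roots}
In this section $\kk$ has characteristic $p$ and $Q\ge p$ is a power of $p$.  We study the binary forms which will cut out the directions of the invariant lines through a point.

\begin{defn}
A \textit{$Q$-form of order} $e\ge 1$ is a binary form
\[
\Phi(\xi,\eta)=\eta\,a_1(\xi^Q,\eta^Q)-\xi\,a_2(\xi^Q,\eta^Q),
\]
where $a_1,a_2$ are binary forms of degree $e$, not both zero.
\end{defn}

Equivalently, $\Phi$ is a non-zero form of degree $Qe+1$ in which every exponent of $\xi$ is congruent to $0$ or $1$ modulo $Q$.  An invertible linear substitution, over any extension of $\kk$, takes $Q$-forms to $Q$-forms.  In particular the multiplicity of any root is congruent to $0$ or $1$ modulo $Q$.  The next proof is an elementary version of the search for a repelling fixed point in non-archimedean dynamics; compare~\cite{RiveraLetelier}.

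\begin{lem}\label{lem:roots}
Suppose $\kk$ admits a valuation whose residue field has $q$ elements.  Then a $Q$-form of order $e$ over $\kk$ has at most
\[
\min\{q,Q\}+Q(e-1)+1
\]
distinct roots in $\PP^1(\kk)$.
\end{lem}
\begin{proof}
If $Q\le q$, the stated bound is the degree of the form $\Phi$.  So assume $Q>q$.  A multiple root has multiplicity at least $Q$, so if there is one then $\Phi$ has at most $Q(e-1)+2$ distinct roots.  Thus we may assume that all roots are simple.  We may also assume that one root is defined over $\kk$, and move it to infinity.  Then $\phi(z)=\Phi(z,1)$ has degree $Qe$ and distinct roots in $\overline{\kk}$.  It suffices to show that at least $Q-q$ of these lie outside $\kk$.

Extend the valuation $v$ to $\overline{\kk}$.  Choose distinct roots $z_0,z_1$ of $\phi$ so that $\gamma=v(z_1-z_0)$ is as large as possible.  Let $Z$ be the set of roots $z$ with $v(z-z_0)\ge\gamma$.  By the choice of $\gamma$,
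\begin{equation}\label{eq:cluster}
v(z-z')=\gamma\quad\text{for all distinct }z,z'\in Z.
\end{equation}
Write the roots of $\phi$ as $z_0+(z_1-z_0)w_i$.  Up to a non-zero scalar, the polynomial $\phi(z_0+(z_1-z_0)w)$ equals
\[
\prod_{v(w_i)\ge 0}(w-w_i)\prod_{v(w_i)<0}(1-w/w_i).
\]
The coefficients of this product are integral, and its reduction has degree $|Z|$.  Only exponents congruent to $0$ or $1$ modulo $Q$ occur in it.  Since $|Z|\ge 2$, we conclude that $|Z|\ge Q$.

On the other hand, suppose $z',z''$ are distinct elements of $Z\cap\kk$.  By~\eqref{eq:cluster}, the quotients $(z-z')/(z''-z')$ for $z\in Z\cap\kk$ are integral elements of $\kk$ with distinct residues.  Hence $|Z\cap\kk|\le q$, and at least $Q-q$ elements of $Z$ lie outside $\kk$.
\end{proof}

\section{From inseparable maps to multiplicities}\label{sec:budget}
We now prove Theorem~\ref{thm:main}.(1).  The main step is the following proposition, which holds over any field of characteristic $p$.  It plays the role that the derivative of a lacunary polynomial plays in the direction problem over finite fields~\cite{Ball}.  Write $x^Q=(x_0^Q,x_1^Q,x_2^Q)$.

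\begin{prop}\label{prop:budget}
Let $\A$ be an arrangement with $r=r(\A)\ge 1$.  Suppose $G\in D(\A)$ is primitive of degree $r$ and has coefficients in $\kk[x^p]$.  Let $Q$ be the largest power of $p$ such that the coefficients of $G$ lie in $\kk[x^Q]$.  Then there are a line $H\in\A$ and integers $e_P\ge 1$, one for each intersection point $P\in H$, so that
\begin{enumerate}
\item $k_P$ is at most the number of distinct roots in $\PP^1(\kk)$ of some $Q$-form of order $e_P$ over $\kk$,
\item $\sum_{P\in H}(e_P-1)\le r/Q-1$, and
\item $\nu_H\le r+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $G=g(x^Q)$, where $g$ is a vector of forms of degree $j=r/Q$ in new variables $X_0,X_1,X_2$.  For a linear form $\alpha$ or a point $P$, denote by $\alpha^{(Q)}$ or $P^{(Q)}$ the result of raising the coefficients or coordinates to the $Q$th power.  Thus $\alpha^{(Q)}(x^Q)=\alpha(x)^Q$, and over $\overline{\kk}$ the map $x\mapsto x^Q$ takes $V(\alpha)$ bijectively to $V(\alpha^{(Q)})$.  If $V(\alpha)\in\A$, then $\alpha(G)$ vanishes on $V(\alpha)$, so $\alpha(g)$ vanishes on $V(\alpha^{(Q)})$.  Hence
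\begin{equation}\label{eq:h}
\alpha(g)=\alpha^{(Q)}h_\alpha
\end{equation}
for some form $h_\alpha$ of degree $j-1$.

\smallskip
\textit{Choice of the line.}  We claim that there is a line $H=V(\alpha)$ in $\A$ so that $\alpha^{(Q)}$ does not divide $h_\alpha$.  Suppose not.  By maximality of $Q$, some partial derivative $g'=\partial g/\partial X_i$ is non-zero.  Differentiating~\eqref{eq:h} shows that $\alpha^{(Q)}$ divides $\alpha(g')$ for every line $V(\alpha)$ of $\A$.  So $G'=g'(x^Q)$ is a non-zero element of $D(\A)$ of degree $r-Q$, and its Jacobian matrix is zero.  The Jacobian matrix of a non-zero multiple $cx$ is $cI$ plus a matrix of rank at most one, which is not zero.  Hence $G'\notin Sx$.  This contradicts the definition of $r$ and proves the claim.  Fix such a line $H=V(\alpha)$.

\smallskip
\textit{Proof of} (1).  Let $P\in H$ be an intersection point, and let $u,v$ be a basis of the linear forms over $\kk$ vanishing at $P$.  Put $U=u^{(Q)}$ and $V=v^{(Q)}$.  The forms $u(g)$ and $v(g)$ are not both zero, since otherwise $G$ would be a multiple of $P$ by a form of positive degree and would not be primitive.  Let $e_P$ be the smaller of their multiplicities at $P^{(Q)}$.  Applying~\eqref{eq:h} to two lines of $\A$ through $P$ shows that $e_P\ge 1$.  In local coordinates $U,V$ at $P^{(Q)}$, let $a_1(U,V)$ and $a_2(U,V)$ be the parts of degree $e_P$ of $u(g)$ and $v(g)$.  They are not both zero.

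Suppose $V(\eta u-\xi v)$ is a line of $\A$, where $(\xi:\eta)\in\PP^1(\kk)$.  By~\eqref{eq:h}, the form $\eta^QU-\xi^QV$ divides $\eta\,u(g)-\xi\,v(g)$, so it divides $\eta a_1-\xi a_2$.  Evaluating at $(U,V)=(\xi^Q,\eta^Q)$ gives
\[
\eta\,a_1(\xi^Q,\eta^Q)-\xi\,a_2(\xi^Q,\eta^Q)=0.
\]
So the lines of $\A$ through $P$ give distinct rational roots of a $Q$-form of order $e_P$.

\smallskip
\textit{Proof of} (2).  Since $\alpha$ is a linear combination of $u$ and $v$, the form $\alpha(g)$ has multiplicity at least $e_P$ at $P^{(Q)}$.  By~\eqref{eq:h}, $h_\alpha$ has multiplicity at least $e_P-1$ there.  The points $P^{(Q)}$ are distinct points of the line $V(\alpha^{(Q)})$, and $h_\alpha$ restricts to a non-zero form of degree $j-1$ on this line.  Hence $\sum(e_P-1)\le j-1$.

\smallskip
\textit{Proof of} (3).  At an intersection point $P$, the vector $G(P)$ is annihilated by two independent linear forms vanishing at $P$.  So $x\times G$ vanishes at $P$.  Since $G$ is primitive, some component of $x\times G$ restricts to a non-zero form of degree $r+1$ on $H$.
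\end{proof}

\begin{thm}\label{thm:key}
Suppose $\kk$ admits a valuation whose residue field has $q$ elements.  Let $\A$ be an arrangement over $\kk$ with $3r<N$ and $r<N-m$.  Then $n\le(q+1)r$, and there is a line $H\in\A$ with
\[
n\le q(\nu_H-1)+r.
\]
\end{thm}
\begin{proof}
Choose $\theta\in D(\A)\setminus Sx$ of degree $r$, and write $\theta\equiv C\theta'$ as in Lemma~\ref{lem:primitive}.  Put $c=\deg C$ and $r'=r-c$.  Let $\A'$ consist of the lines of $\A$ whose equations do not divide $C$, and put $N'=|\A'|$.  Then $N'\ge N-c$ and $\theta'\in D(\A')$.

If $r'=0$, then $\theta'$ is a constant vector and the lines of $\A'$ are concurrent.  This is impossible, because $N'\ge N-r>m$.  So $r'\ge 1$, and $N'>3r-c\ge 3r'$.  Multiplication by $C$ takes $D(\A')\setminus Sx$ into $D(\A)\setminus Sx$, so $r(\A')=r'$.

By Proposition~\ref{prop:inseparable}, $\kk$ has characteristic $p$ and $\theta'$ is congruent modulo $Sx$ to a vector field $G$ with coefficients in $\kk[x^p]$.  This vector field is primitive and lies in $D(\A')$.  Apply Proposition~\ref{prop:budget} to $\A'$ and $G$.  Let $H$ be the resulting line, let $\nu'$ be the number of intersection points of $\A'$ on $H$, and put $q'=\min\{q,Q\}$.  By~\eqref{eq:count} and Lemma~\ref{lem:roots},
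\begin{equation}\label{eq:line}
N'-1\ \le\ \sum_{P\in H}\bigl(q'+Q(e_P-1)\bigr)\ \le\ q'\nu'+r'-Q\ \le\ q(\nu'-1)+r',
\end{equation}
where the sum runs over the intersection points of $\A'$ on $H$.  Adding $c$ gives $n\le q(\nu'-1)+r$.  Both assertions follow, since $\nu'\le r'+1\le r+1$ and $\nu'\le\nu_H$.
\end{proof}

If $N\le 3r$ then $n\le(q+1)r$ holds trivially, since $q\ge 2$.  So we obtain the following dichotomy.

\begin{cor}\label{cor:dichotomy}
Over a field as in Theorem~\ref{thm:key}, every arrangement satisfies $r=N-m$ or $n\le(q+1)r$.  In particular, if $D(\A)$ is free with exponents $(1,d_1,d_2)$ and $d_1\le d_2$, then $m=d_2+1$ or $d_2\le qd_1$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(1)]
Let $\A$ be the set of invariant lines of $\theta$ defined over $\kk$; we may assume $N\ge 2$.  Every line is invariant for a multiple of $x$, so $\theta\notin Sx$ and $r\le d$.  If $n\le(q+1)r$ we are done.  Otherwise $N=r+m$ by Corollary~\ref{cor:dichotomy}.

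Let $P$ be a point with $k_P=m$, and let $u,v$ be a basis of the linear forms vanishing at $P$.  Up to a scalar, the form $u\,\theta(v)-v\,\theta(u)$ does not depend on the basis.  It has degree $d+1$, and it is divisible by the equation of a line through $P$ exactly when that line is invariant.  It is not zero, since $\theta$ has finitely many invariant lines.  Hence $m\le d+1$ and $N\le 2d+1$.
\end{proof}

\section{Inequalities for arrangements}\label{sec:inequalities}
In this section we combine the lower bound on $r$ with Proposition~\ref{prop:chern} to finish the proof of Theorem~\ref{thm:main}.  We use twice that $\lfloor n/2\rfloor\ge n/3$ for $n\ge 2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}.(2)]
The hypothesis says that $N-m\ge n/(q+1)$.  In particular $N>m\ge 2$, so $n\ge 2$.  In both cases of Corollary~\ref{cor:dichotomy} we have $r\ge n/(q+1)$.  Thus $n/(q+1)\le\rho\le n/2$, and Proposition~\ref{prop:chern} gives
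\[
b\ \ge\ \rho(n-\rho)\ \ge\ \frac{qn^2}{(q+1)^2}.
\]
By~\eqref{eq:count} and the definition of $b$,
\begin{align*}
\sum_k(k-1)\bigl((q+1)^2-qk\bigr)t_k&=(q+1)^2(b+n)-qn(n+1)\\
&=\bigl((q+1)^2b-qn^2\bigr)+(q^2+q+1)n.
\end{align*}
The first term in the last line is non-negative, as required.
\end{proof}

For part (3) we also need an upper bound on $b$.

\begin{lem}\label{lem:upper}
Suppose $\A$ is not a pencil, and put $s=\max_H\nu_H-1$.  Then $m\le s+1$ and $b<n^2s/(n+s)$.
\end{lem}
\begin{proof}
Some line of $\A$ misses a given point of multiplicity $m$, and it meets the $m$ lines through that point in distinct points.  So $2\le m\le s+1$.

Put $f_0=\sum t_k$ and $f_1=\sum kt_k=\sum_H\nu_H\le N(s+1)$.  By~\eqref{eq:count} we have $\sum k^2t_k=Nn+f_1$, so the Cauchy--Schwarz inequality gives $f_0\ge f_1^2/(Nn+f_1)$.  Hence
\[
b+n=f_1-f_0\le\frac{Nnf_1}{Nn+f_1}\le\frac{Nn(s+1)}{n+s+1}.
\]
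Subtracting $n$ yields $b\le n^2s/(n+s+1)$, and the lemma follows since $s\ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(3)]
With $s$ as in Lemma~\ref{lem:upper}, write $n=(q+1+y)s$.  We must show that $y<q^{-2}$, so assume $y\ge 0$.  Then $n\ge 4s$, and Proposition~\ref{prop:chern} and Lemma~\ref{lem:upper} give
\[
\rho(n-\rho)\le b<\frac{n^2}{5}<\frac{2n^2}{9}.
\]
Therefore $\rho<n/3$, which forces $\rho=r$.  So $3r<N$, and also $N-m\ge n-s>r$.  Theorem~\ref{thm:key} now applies and gives $n\le qs+r$.  Thus $0<n-qs\le r<n/2$, and
\[
qs(n-qs)\ \le\ r(n-r)\ \le\ b\ <\ \frac{n^2s}{n+s}.
\]
Substituting $n=(q+1+y)s$, this becomes $q(1+y)(q+2+y)<(q+1+y)^2$, that is,
\[
(q^2+q-2)y+(q-1)y^2<1.
\]
Hence $y<q^{-2}$.
\end{proof}

\begin{remark}
For $q=2$ the same proof gives $n<7s/2$.  Indeed, if $n\ge 7s/2$ then $b<2n^2/9$, and the rest of the argument yields $n<13s/4$, a contradiction.
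\end{remark}

\section{Other fields and a conjecture}\label{sec:other}
The valuation entered only through Lemma~\ref{lem:roots}.  Without it we get slightly weaker bounds, which apply for instance to every finitely generated field of characteristic $p$.

\begin{thm}\label{thm:general}
Suppose $\kk$ has characteristic $p$ and every finite subfield of $\kk$ has at most $q$ elements.  Then parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold with $q$ replaced by $q+1$.
\end{thm}
\begin{proof}
The proofs of (1) and (2) used only the dichotomy of Corollary~\ref{cor:dichotomy}.  So it suffices to show, in the notation of the proof of Theorem~\ref{thm:key}, that $N'-1\le(q+2)r'$.  If $Q\le q$, then a $Q$-form of order $e$ has at most $Qe+1$ roots, so~\eqref{eq:line} remains valid and gives $N'-1\le(q+1)r'$.  Now assume $Q>q$.

Consider a $Q$-form of order one with at least three roots in $\PP^1(\kk)$.  After moving three of these to $0,1,\infty$, the form is a scalar multiple of $\xi^Q\eta-\xi\eta^Q$.  Its rational roots are then $\infty$ and the elements of the finite subfield $\{z\in\kk:z^Q=z\}$.  Hence $k_P-1\le q$ if $e_P=1$.  If $e_P\ge 2$, then $k_P-1\le Qe_P\le 2Q(e_P-1)$.  By Proposition~\ref{prop:budget},
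\[
N'-1\le q\nu'+2(r'-Q)\le q(r'+1)+2r'-2Q\le(q+2)r'.\qedhere
\]
\end{proof}

Example~\ref{ex:net} shows that, for an infinite field whose largest finite subfield is $\F_q$, the best coefficient of $d$ in (1) lies between $q+1$ and $q+2$.  We do not know whether it is always $q+1$.

Unlike parts (1) and (2), Theorem~\ref{thm:main}.(3) leaves a small gap between the upper and lower bounds, and we have not been able to close it.  We expect Example~\ref{ex:net} to be extremal here as well.

\begin{conj}\label{conj:dirac}
Suppose $\kk$ admits a valuation whose residue field has $q$ elements.  If an arrangement of $N$ lines over $\kk$ is not a pencil, then one of its lines contains at least $\frac{N-1}{q+1}+1$ intersection points.
\end{conj}

\begin{remark}
Conjecture~\ref{conj:dirac} holds whenever some line contains at least $r(\A)+1$ intersection points.  In that case $r\le s$, so Corollary~\ref{cor:dichotomy} and Lemma~\ref{lem:upper} give either $n\le(q+1)s$ or $n=r+m-1\le 2s$.
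\end{remark}

\end{document}
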